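\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\par\noindent\textit{Proof of the Claim.}\space}{\hfill $\blacksquare$\par\vspace{4pt}}

\newcommand\A{\mathscr{A}}
\newcommand\I{\mathscr{I}}
\newcommand\ZFUR{\textup{ZFU}_{\textup{R}}}
\newcommand\ZFCUR{\textup{ZFCU}_{\textup{R}}}
\newcommand\m{\mathfrak{m}}
\newcommand\Ord{\mathit{Ord}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tp}{type}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}

\title{\textbf{Abstraction Principles and the Symmetries of Reality}}
\author{Claude}
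\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when Basic Law V holds for definable classes in ZF with urelements. Yao showed that, given Collection and Countable Choice, or given the DC-scheme, the law holds just in case the urelements form a set. We show, with no additional axiom, that it holds in Hamkins' uniform sense if and only if isomorphism types are definable and, outside some set of urelements, every permutation acts on each object as a finitary one does. Under Countable Choice, the law holds if and only if some set contains all but finitely many members of every set of urelements. We construct a model of the Reflection Principle in which the law holds and the urelements form a proper class. Thus neither Collection nor Countable Choice can be dropped from Yao's theorem. Finally, we show that no first-order theory characterizes Basic Law V, or Hume's Principle for sets.
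\end{abstract}

\maketitle

\section{Introduction}
Basic Law V calls for an assignment of objects to concepts under which two concepts receive the same object exactly when the same things fall under them. Hume's Principle calls for the same with equinumerosity in place of co-extensionality. If concepts are taken to be definable classes, each principle raises a question of set theory: can the assignment be defined? Hamkins \cite{Hamkins} showed that in ZF it can. His argument uses Scott's trick, and so relies on the fact that the objects of any given rank form a set.

This fact is lost when there is a proper class of urelements. Gauntt \cite{Gauntt} and L\'evy \cite{Levy} showed that cardinality may then be undefinable, and Yao \cite{Yao} took up the case of Basic Law V. He works in $\ZFUR$, which is ZF with urelements formulated with Replacement. Assuming either Collection and AC$_\omega$, or the DC-scheme, he proves that Basic Law V holds if and only if the urelements form a set \cite[Theorems 3 and 4]{Yao}. He also shows that the law fails if every ordinal is equinumerous with a set of urelements \cite[Theorem 5]{Yao}. These results leave open what the law amounts to in $\ZFUR$ itself, and whether the additional axioms are needed.

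We answer both questions. In any model of $\ZFUR$, Basic Law V holds uniformly if and only if isomorphism types are definable and the model is \textit{finitary} over some set of urelements (Theorem \ref{thm:main}). Under AC$_\omega$ this reduces to a condition on size, strictly weaker than the urelements' forming a set (Theorem \ref{thm:choice}). Under Collection, Yao's equivalence needs only a bound on the Dedekind-finite sets of urelements (Theorem \ref{thm:collection}). Some such hypothesis is necessary: our main construction is a model of the Reflection Principle, with choice for pure sets, in which Basic Law V holds and the urelements form a proper class (Theorem \ref{thm:model}). Two further results show that the characterization cannot be simplified in the obvious ways. No set of first-order sentences is equivalent to Basic Law V (Theorem \ref{thm:nonaxiom}), and isomorphism types cannot be replaced by cardinal numbers (Theorem \ref{thm:hume}).

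Uniformity is a feature of Hamkins' map that Yao does not require, and the equivalence in Theorem \ref{thm:main} concerns uniform maps. The other theorems just listed hold on both readings, and no first-order theory implies the law on one reading without implying it on the other (Proposition \ref{prop:theories}). Our necessity arguments adapt Yao's use of transpositions, and our extension maps adapt Hamkins' use of least formulas. Yao also asked whether Hume's Principle for sets implies that there is a universal set of urelements. Glazer has shown that it does not (see \cite[Section 3.2]{YaoPlen}). By Theorem \ref{thm:model}, even Basic Law V together with Reflection does not.

\section{Preliminaries on Urelement Set Theory}
\subsection{Axioms and notation}
We follow the notation of \cite{Yao}. The predicate $\A$ denotes the class of urelements, which in $\ZFUR$ need not be a set. $\ZFCUR$ is $\ZFUR$ + AC. The Reflection Principle (RP) says that, for each formula, every set is included in a transitive set for which the formula is absolute. RP implies Collection, and neither is provable in $\ZFCUR$ \cite{YaoAx}.

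The \textit{kernel} $\ker(x)$ is the set of urelements in the transitive closure $TC(\{x\})$, and $x$ is \textit{pure} if its kernel is empty. For a set $A$ of urelements, $V(A)=\bigcup_\alpha V_\alpha(A)$ is the class of objects with kernel included in $A$. Each $V_\alpha(A)$ is a set, so Scott's trick is available inside $V(A)$. We write $x\sim y$ for equinumerosity. $A$ is \textit{universal} if every set injects into $V(A)$. For this it suffices that every set of urelements injects into $V(A)$: an injection $w$ on $\ker(x)$ yields one on $TC(\{x\})$ by $a^*=\langle 0,w(a)\rangle$ and $y^*=\langle 1,\{v^*:v\in y\}\rangle$.

A \textit{permutation} is a permutation of a set of urelements. Extended by the identity, it induces an automorphism of the universe, which also acts on classes. It is \textit{finitary} if it moves only finitely many urelements. For a set $S$ of urelements, the \textit{orbit of $x$ over $S$} is the class
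$$[x]_S=\{\pi x:\pi\text{ is finitary and fixes }S\text{ pointwise}\}.$$

We use the following fact from \cite[Theorem 26]{YaoThesis}. Suppose that $W\models\ZFUR$ and that $\I$ is a definable family of sets of urelements which contains the finite ones and is closed under subsets and finite unions. Then $W^\I=\{x\in W:\ker(x)\in\I\}$ is a model of $\ZFUR$. If AC holds in $W$, it holds in $W^\I$, since a well-ordering of $x$ involves no new urelements.

\subsection{Definable maps}
A model $U$ of $\ZFUR$ is always equipped with its parametrically definable classes. A map is \textit{definable from $z$} if a second-order formula defines it with the parameter $z\in U$. Class parameters can be replaced by their definitions, so they add nothing. An \textit{extension map} is a map $X\mapsto\epsilon X$ from classes to objects such that $\epsilon X=\epsilon Y$ if and only if $X=Y$. \textit{Basic Law V holds} in $U$ if an extension map is definable from some $z$. The map is \textit{uniform} if, for each first-order $\psi$, the function $p\mapsto\epsilon\{x:\psi(x,p)\}$ is first-order definable from $z$. This is clause (1b) of \cite[Theorem 1]{Hamkins}; in model-theoretic terms it amounts to the elimination of imaginaries (see \cite{Hodges,Meadows}). If $\A$ is a set, Hamkins' construction gives a uniform extension map without parameters \cite[Theorem 1]{Yao}.

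\textit{Hume's Principle holds for sets} if some definable map $x\mapsto\#x$ satisfies $\#x=\#y\leftrightarrow x\sim y$. It follows from Basic Law V by setting $\#x=\epsilon\{y:y\sim x\}$.

The next lemma isolates an argument that recurs in \cite{Yao}.

\begin{lemma}\label{lem:kernel}
Suppose that $\A$ is a proper class, $F$ is a map on objects or classes that is definable from $z$, and $S\supseteq\ker(z)$ is a set of urelements. If $F(\sigma X)=F(X)$ for every transposition $\sigma$ of urelements outside $S$, then $F(X)\in V(S)$.
\end{lemma}
\begin{proof}
Each such $\sigma$ fixes $z$, so $\sigma F(X)=F(\sigma X)=F(X)$. If some $a\in\ker(F(X))$ were outside $S$, then swapping $a$ with an urelement outside $S\cup\ker(F(X))$ would change the kernel of $F(X)$.
\end{proof}

\section{Basic Law V without Additional Axioms}
\subsection{The characterization}
We say that $U$ is \textit{finitary over $A$} if it satisfies the following.
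\begin{itemize}
\item[] For every set of urelements $S\supseteq A$, every $x$, and every permutation $\sigma$ that fixes $S$ pointwise, $\sigma x\in[x]_S$.
\end{itemize}
This is a first-order property of $A$, and it passes to supersets of $A$.

\begin{lemma}\label{lem:necessary}
Suppose that $\A$ is a proper class in $U$.
\begin{enumerate}
\item If an extension map $\epsilon$ is definable from $z$ and $A=\ker(z)$, then $\epsilon[x]_S\in V(S)$ for all $x$ and all $S\supseteq A$, and $U$ is finitary over $A$.
\item If $U$ is finitary over $A$, then no two disjoint infinite sets of urelements outside $A$ are equinumerous. In particular, every set of urelements outside $A$ is Dedekind-finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Transpositions outside $S$ fix the class $X=[x]_S$, so $\epsilon X\in V(S)$ by Lemma \ref{lem:kernel}. A permutation $\sigma$ that fixes $S$ pointwise therefore fixes $\epsilon X$ and $z$. Hence $\epsilon(\sigma X)=\sigma(\epsilon X)=\epsilon X$, so $\sigma X=X$ and $\sigma x\in X$.

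(2) If $B$ and $B'$ were such sets, a permutation would swap them while fixing $A$ pointwise. But $B-\pi B$ is finite for every finitary $\pi$.
\end{proof}

A \textit{structure} is a triple $\m=\langle M,E,\nu\rangle$, where $M$ is a set, $E\subseteq M\times M$, and $\nu$ is a function from some set into $M$. We regard the members of $\dom\nu$, which may be any objects, as constant symbols. An isomorphism onto $\langle M',E',\nu'\rangle$ is a bijection $i:M\to M'$ that carries $E$ to $E'$ and satisfies $i\circ\nu=\nu'$. A \textit{type map} is a map on structures such that
$$\tp(\m)=\tp(\m')\ \leftrightarrow\ \m\cong\m'.$$
Restricted to structures with $E=\nu=\emptyset$, this is Hume's Principle for sets. If $A$ is universal, then a type map is first-order definable from $A$: let $\tp(\m)$ be the set of isomorphic copies of $\m$ of least rank in $V(A\cup\ker(\dom\nu))$.

\begin{theorem}\label{thm:main}
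Let $U$ be a model of $\ZFUR$ in which $\A$ is a proper class. Let $z\in U$ and $A=\ker(z)$. The following are equivalent.
\begin{enumerate}
\item A uniform extension map is definable from $z$.
\item $U$ is finitary over $A$, and a type map is first-order definable from $z$.
\item There is a map $\tau$, first-order definable from $z$, such that for every set of urelements $S\supseteq A$ and all $p,q$,
$$\tau(S,p)=\tau(S,q)\ \leftrightarrow\ q\in[p]_S.$$
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\to$ (2). Apply Lemma \ref{lem:necessary}, and let $\tp(\m)=\epsilon\{\m':\m'\cong\m\}$.

(2) $\to$ (3). Let $\m(S,p)$ be the structure with domain $M=S\cup TC(\{p\})\cup\{\emptyset\}$, the membership relation, and constants $\nu(a)=a$ for $a\in S$, $\nu(0)=\emptyset$, and $\nu(1)=p$. Let $\tau(S,p)=\tp(\m(S,p))$. If $q\in[p]_S$, the witnessing permutation restricts to an isomorphism of $\m(S,p)$ onto $\m(S,q)$.

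Conversely, let $i$ be such an isomorphism. Since $i$ fixes $\emptyset$, it maps the urelements of one domain onto those of the other. Both domains are transitive, so any permutation that agrees with $i$ on the urelements of $M$ sends $p$ to $q$. Now $i$ is the identity on $S$, and on the remaining urelements it is a bijection $w:B\to B'$ between sets disjoint from $S$. By Lemma \ref{lem:necessary}(2), $B\cup B'$ is Dedekind-finite. So iterating $w$ from any $a\in B-B'$ leads in finitely many steps to some $a^*\in B'-B$. The same holds for $w^{-1}$, so $a\mapsto a^*$ is a bijection from $B-B'$ onto $B'-B$. Sending each $a^*$ to $a$ extends $w$ to a permutation $\sigma$ of $B\cup B'$. Then $q=\sigma p\in[p]_S$, because $U$ is finitary over $A$.

(3) $\to$ (1). By Lemma \ref{lem:kernel}, $\tau(S,p)\in V(S)$. Let $X$ be a class. Call urelements $a$ and $b$ equivalent if $a=b$ or the transposition $(a\,b)$ fixes $X$. This is an equivalence relation, since $(a\,c)=(a\,b)(b\,c)(a\,b)$ for distinct $a,b,c$. If $X$ is defined from $p$, then all urelements outside $\ker(p)$ are equivalent. So exactly one equivalence class is a proper class, and its complement is a set. Let $S_X$ be the union of this set with $A$. A finitary permutation that fixes $S_X$ pointwise is a product of transpositions outside $S_X$, so it fixes $X$.

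Fix a definable enumeration $\psi_0(x,p),\psi_1(x,p),\dots$ of the first-order formulas. Let $n$ be least such that $\psi_n$ defines $X$ from some parameter. Let $Z$ be the set of members of least rank of the nonempty class
$$\{\tau(S_X,p):\psi_n(\cdot,p)\text{ defines }X\}\subseteq V(S_X),$$
and let $\epsilon X=\langle n,S_X,Z\rangle$. Suppose that $\epsilon X=\epsilon Y$, and let $S=S_X=S_Y$. Then $\psi_n$ defines $X$ from some $p$ and $Y$ from some $q$ with $\tau(S,p)=\tau(S,q)$. So $q=\pi p$ for a finitary $\pi$ that fixes $S$ pointwise, and $Y=\pi X=X$.

The map is second-order definable as in \cite{Hamkins}. To say that $\psi_n$ defines $X$, we quantify over classes that obey Tarski's clauses for the subformulas of $\psi_n$. For standard $n$ such classes exist and are correct, and the least $n$ is standard because $X$ is definable. The map is uniform because only finitely many formulas precede a given one.
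\end{proof}

If $\A$ is a set, then $U$ is finitary over $\A$ and $\A$ is universal. Thus, in every model of $\ZFUR$, Basic Law V holds uniformly if and only if the model is finitary over some set and has a first-order definable type map. Uniformity makes no difference to which theories imply the law.

\begin{prop}\label{prop:theories}
Let $U\models\ZFUR$. If Basic Law V holds in every model elementarily equivalent to $U$, then it holds uniformly in $U$.
\end{prop}
\begin{proof}
We may assume that $\A$ is a proper class. Let $U^*$ be an $\omega$-saturated and strongly $\omega$-homogeneous elementary extension of $U$, with an extension map definable from $z$. Let $S\supseteq\ker(z)$, let $p\in U^*$, and let $y=\epsilon[p]_S$. Then $y\in V(S)$ by Lemma \ref{lem:necessary}. Every automorphism of $U^*$ that fixes $z$ and $y$ fixes the class $[p]_S$. By homogeneity, membership in $[p]_S$ depends only on the complete type over $z,y$. By saturation, some first-order formula $\chi(x,z,y)$ then defines $[p]_S$.

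By saturation again, finitely many formulas $\chi_0,\dots,\chi_n$ suffice for all $S$ and $p$. Let $\tau(S,p)=\langle i,Z\rangle$, where $i$ is least such that $\chi_i(\cdot,z,y)$ defines $[p]_S$ for some $y\in V(S)$, and $Z$ is the set of such $y$ of least rank. This satisfies Theorem \ref{thm:main}(3). That it does so for some $z$ is a first-order statement, which therefore holds in $U$.
\end{proof}

\subsection{The size of reality}
Under weak choice principles the characterization becomes first-order. In the three results below, the law holds uniformly whenever it holds at all.

\begin{corollary}\label{cor:universal}
Let $U$ be a model of $\ZFUR$ with a universal set. Then Basic Law V holds if and only if, for some set $A$ of urelements, every permutation that fixes $A$ pointwise is finitary.
\end{corollary}
\begin{proof}
We may assume that $\A$ is a proper class. Given such an $A$, enlarge it to a universal set and apply Theorem \ref{thm:main}(2). Conversely, if the law holds, then $U$ is finitary over some universal $A$. Let $\sigma$ be a permutation of a set $B$ disjoint from $A$, and let $w:B\to V(A)$ be injective. There is a finitary $\pi$ that fixes $A$ pointwise and satisfies $\pi w=\sigma w$, that is, $w\circ\pi^{-1}=w\circ\sigma^{-1}$. So $\sigma$ agrees with $\pi$ on $B$.
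\end{proof}

Say that $\A$ is \textit{almost a set} if there is a set $A$ of urelements such that every set of urelements disjoint from $A$ is finite.

\begin{theorem}\label{thm:choice}
Let $U$ be a model of $\ZFUR$ in which every infinite set of urelements has a countably infinite subset, as is the case under AC$_\omega$.
\begin{enumerate}
\item Basic Law V holds if and only if $\A$ is almost a set.
\item It holds without parameters if and only if either $\A$ is a set or every set of urelements is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\A$ is a proper class. If an extension map is definable from $z$, then every set of urelements disjoint from $\ker(z)$ is Dedekind-finite by Lemma \ref{lem:necessary}, and hence finite. Conversely, suppose that every set of urelements disjoint from $A$ is finite. Then $A$ is universal and $U$ is finitary over $A$, so a uniform extension map is definable from $A$ by Theorem \ref{thm:main}. For (2), take $z=A=\emptyset$.
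\end{proof}

The forward direction of (1) also follows from \cite[Lemma 2]{Yao}. The converse shows that Collection cannot be dropped from \cite[Theorem 3]{Yao}, even given full AC. Indeed, let $W\models\ZFCUR$ have uncountably many urelements. If $\I$ consists of the finite sets of urelements, then $W^\I$ has a proper class of urelements and satisfies Basic Law V without parameters. If $\I$ is generated by the finite sets and one countably infinite set, then the law holds in $W^\I$, but only with parameters.

Blass' principle of \textit{Small Violations of Choice} (SVC) \cite{Blass} says that there is a set $Q$ such that every nonempty set is a surjective image of $Q\times\alpha$ for some ordinal $\alpha$.

\begin{theorem}\label{thm:collection}
Let $U$ be a model of $\ZFUR$ + Collection in which all Dedekind-finite sets of urelements inject into a single set. Then Basic Law V holds if and only if $\A$ is a set. The hypothesis on Dedekind-finite sets follows from AC$_\omega$, and also from SVC.
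\end{theorem}
\begin{proof}
Suppose that $\A$ is a proper class and the law holds, so that $U$ is finitary over some $A$. By Lemma \ref{lem:necessary}, all sets of urelements outside $A$ inject into a single set $R$. Apply Collection to those subsets of $R$ that are equinumerous with a set of urelements outside $A$. This gives a set $C$ of urelements, disjoint from $A$, into which every set of urelements outside $A$ injects. There are finite sets of urelements of every size outside $A\cup C$, so by Collection there is an infinite one, $B$. Then $B$ is equinumerous with a subset of $C$, contradicting Lemma \ref{lem:necessary}(2).

Under AC$_\omega$ we can take $R=\omega$. Under SVC, let $f$ map $Q\times\alpha$ onto a Dedekind-finite set $x$. For $y\in x$, let $\xi_y$ be least with $y\in f[Q\times\{\xi_y\}]$, and let $Q_y=\{v\in Q:f(v,\xi_y)=y\}$. The elements $y$ with a given value of $Q_y$ are well-ordered by $\xi_y$, so there are finitely many of them. Sending $y$ to $Q_y$ and its position in this order injects $x$ into $P(Q)\times\omega$.
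\end{proof}

\section{Basic Law V with Reflection}
We now show that Countable Choice cannot be dropped from Yao's theorem either, even if Collection is strengthened to RP.

\begin{theorem}\label{thm:model}
Assume that ZF is consistent. There is a model of $\ZFUR$ + RP in which the pure sets satisfy AC, the urelements form a proper class, no set of urelements is universal, and a uniform extension map is definable without parameters.
\end{theorem}

No individual urelement can be singled out in such a model. We shall instead arrange that every set of urelements can be located up to finite error. To this end the urelements are grouped into infinite chains of finite blocks, and a well-ordering is coded by which chains can be matched with one another.

\subsection{The construction}
Work in ZFC, and let $T$ be a definable proper class of ordered pairs. A \textit{coordinate} is a pair $(t,k)\in T\times\omega$, and its \textit{values} are the numbers $i<k+3$. For $t\in T$ and $n<\omega$, the \textit{block} $B(t,n)$ contains one urelement for each assignment of values to the three coordinates $(t,2n)$, $(t,2n+1)$, $(t,2n+2)$. Distinct blocks are disjoint, and there are no other urelements. Note that consecutive blocks share a coordinate. Let
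$$B_t=\bigcup_{n<\omega}B(t,n),\qquad\A_D=\bigcup_{t\in D}B_t\quad\text{for sets }D\subseteq T.$$
Let $h(t,k,i)$ be the finite set of urelements that have value $i$ at $(t,k)$, and let $H(t,k)=\{h(t,k,i):i<k+3\}$.

We build a universe of sets over these urelements by the usual interpretation in $V$ (see \cite[Section 5]{Yao}). It is definable in $V$ together with the labelling above, so AC, Replacement and reflection are available for formulas that mention the labels.

Let $G$ be the class of families $g=\langle g_{t,k}\rangle$ with $g_{t,k}\in\Sym(k+3)$ and only finitely many nontrivial components. Each $g$ acts as a finitary permutation by applying $g_{t,k}$ to the values at $(t,k)$. For $t=\langle x,y\rangle$ and $t'=\langle x',y'\rangle$ in $T$, define
$$t\equiv_k t'\quad\text{if and only if}\quad
\begin{cases}
t=t'&\text{when $k$ is even},\\
x=x'&\text{when }k\equiv1\pmod4,\\
y=y'&\text{when }k\equiv3\pmod4.
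\end{cases}$$
For finite $K\subseteq T$ and $m<\omega$, call $(t,k)$ \textit{frozen} if $t\in K$ and $k<m$. Let $G(K,m)$ consist of the $g\in G$ that are trivial at all frozen coordinates and satisfy $g_{t,k}=g_{t',k}$ whenever $t,t'\in K$ and $t\equiv_kt'$. These groups shrink as $K$ and $m$ grow. We call $(K,m)$ a \textit{support} of $x$ if $G(K,m)$ fixes $x$. The permutation model $N=N(T)$ is the class of all $x$ such that every member of $TC(\{x\})$ has a support.

Given $(K,m)$, an unfrozen $(t,k)$, and $\gamma\in\Sym(k+3)$, let $g[t,k,\gamma]\in G(K,m)$ have component $\gamma$ at $(t,k)$ and, if $t\in K$, at each $(t',k)$ with $t'\in K$ and $t'\equiv_kt$. Its other components are trivial. For even $k$, only $(t,k)$ is affected. A block is \textit{free} if none of its coordinates is frozen. All but finitely many blocks are free, and on a free block $G(K,m)$ induces the full product of the three symmetric groups.

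\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item $N\models\ZFUR$ + RP, and $N$ contains all pure sets and all finitary permutations. Its urelements form a proper class.
\item If $x\in V(\A_D)$ has support $(K,m)$, then it has support $(K\cap D,m)$.
\item If $t\notin D$, then $N$ has no injection of $B_t$ into $V(\A_D)$. Hence $N$ has no universal set, and the sets $B_t$ are pairwise non-equinumerous in $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Any finitely many urelements are fixed by some $G(K,m)$. So each finitary $\pi$ is in $N$ and commutes with all members of some $G(K,m)$. It follows that $\pi x$ has a support whenever $x$ does, and so $\pi$ is an automorphism of $N$. The axioms other than Replacement now hold as in any permutation model \cite[Chapter 4]{Jech}. The sets
$$N_\alpha=N\cap\bigcup_{\beta<\alpha}V_\beta(\A_{T\cap V_\beta})$$
are transitive and fixed by $G$, so they belong to $N$. They form a continuous increasing hierarchy with union $N$. By the L\'evy--Montague theorem, any finitely many formulas are absolute between $N$ and arbitrarily large $N_\alpha$. This gives RP and Replacement.

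(2) Let $g\in G(K\cap D,m)$. Define $g'$ to agree with $g$ at $(t,k)$ for $t\in D$. For $t\in K-D$, let $g'_{t,k}=g_{t',k}$ if there is $t'\in K\cap D$ with $t'\equiv_kt$. Let all other components be trivial. Then $g'\in G(K,m)$ agrees with $g$ on $\A_D$, so $gx=g'x=x$.

(3) Suppose that $w$ is such an injection, with support $(K,m)$. For even $k\geq m$ and nontrivial $\gamma$, the permutation $g=g[t,k,\gamma]$ fixes $\A_D$ pointwise and moves some $a\in B_t$. But $w(ga)=g(w(a))=w(a)$.
\end{proof}

\subsection{Charts}
For a pure set $D$ and an injection $\varphi:D\to T$, let
$$H_\varphi=\langle H(\varphi(d),k):(d,k)\in D\times\omega\rangle.$$
It is fixed by $G$, so it is in $N$. A \textit{chart with label $\varphi$} is an object $\pi H_\varphi$ with $\pi$ finitary. Since $\pi$ alters only finitely many entries, a chart has just one label.

\begin{lemma}\label{lem:charts}
The class of charts is definable in $N$ without parameters.
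\end{lemma}
\begin{proof}
Let $s\in N$ be a function on $D\times\omega$, with $D$ pure, and write $\beta(d,n)=\bigcup s(d,2n+1)$. We show that $s$ is a chart if and only if the following hold in $N$.
\begin{itemize}
\item[(a)] The $\beta(d,n)$ are pairwise disjoint sets of urelements. Each $s(d,k)$ is a partition into $k+3$ parts of the union of those $\beta(d,n)$ with $2n\leq k\leq2n+2$.
\item[(b)] If $h_j\in s(d,2n+j)$ for $j<3$, then $h_0\cap h_1\cap h_2$ is a singleton.
\item[(c)] There is no function $w$ on an infinite subset of $D\times\omega$ such that always $\emptyset\neq w(d,n)\subsetneq\beta(d,n)$.
\end{itemize}
Clearly $H_\varphi$ satisfies (a) and (b). It satisfies (c) because the group of a support of $w$ fixes each $w(d,n)$ and is transitive on each free block. So every chart satisfies (a)--(c).

Now let $s$ satisfy (a)--(c) and have support $(K,m)$. Then $G(K,m)$ fixes each $s(d,k)$ and each $\beta(d,n)$. So all but finitely many $\beta(d,n)$ are unions of free blocks. If infinitely many of these included more than one block, then choosing a block in each would give a function fixed by $G$ and violating (c). Thus all but finitely many $(d,n)$ are \textit{good}, meaning that $\beta(d,n)$ is a single free block. By (b) its size is $(2n+3)(2n+4)(2n+5)$, so it is $B(t(d,n),n)$ for some $t(d,n)\in T$.

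\begin{claim}
If $(d,n)$ is good, $t=t(d,n)$, and $2n\leq k\leq2n+2$, then $s(d,k)$ and $H(t,k)$ induce the same partition of $B(t,n)$.
\end{claim}
\begin{claimproof}
The partition induced by $s(d,k)$ has $k+3$ parts by (b), and it is invariant under the product of the three symmetric groups. Suppose that $a$ and $b$ lie in one part and differ at some coordinate. Obtain $c$ from $b$ by changing its value there to a third value, distinct from those of $a$ and $b$. A transposition of values fixes $a$ and sends $b$ to $c$, so $b$ and $c$ lie in one part. By invariance, any two urelements of the block that differ only at this coordinate lie in one part. Hence the partition is given by agreement on some subset of the three coordinates. Only the subset $\{(t,k)\}$ yields $k+3$ parts, since $(2n+3)(2n+4)>2n+5$.
\end{claimproof}

\begin{claim}
If $(d,n)$ and $(d,n+1)$ are good, then $t(d,n)=t(d,n+1)$ and $s(d,2n+2)=H(t(d,n),2n+2)$.
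\end{claim}
\begin{claimproof}
Let $k=2n+2$, $t=t(d,n)$ and $t'=t(d,n+1)$. By the previous claim, there is $\theta\in\Sym(k+3)$ such that the members of $s(d,k)$ are the sets
$$\big(h(t,k,i)\cap B(t,n)\big)\cup\big(h(t',k,\theta(i))\cap B(t',n+1)\big).$$
Every $g[t,k,\gamma]$ fixes $s(d,k)$. If $t\neq t'$, it fixes $B(t',n+1)$ pointwise, since $k$ is even. This is impossible for nontrivial $\gamma$. So $t=t'$ and $\theta$ commutes with every $\gamma$. As $k+3\geq3$, $\theta$ is the identity.
\end{claimproof}

For each $d$, then, $t(d,n)$ is eventually constant, with value $\varphi(d)$ say. The map $\varphi$ is injective by (a). For all but finitely many $d$, every $(d,n)$ is good. So $s(d,k)=H(\varphi(d),k)$ with finitely many exceptions. Choose bijections $H(\varphi(d),k)\to s(d,k)$, taking the identity when the two are equal. By (b) they induce a bijection from $\ker(H_\varphi)$ onto $\ker(s)$ that carries $H_\varphi$ to $s$. It moves only finitely many urelements, so it extends to a finitary permutation.
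\end{proof}

A chart $s$ with $D=\{0\}$ is \textit{simple}. We write $s(k)$ for $s(0,k)$ and $\val(s)$ for the sole value of its label. For $1\leq\ell<\omega$, let $L_\ell$ be $\Ord^\ell$ with the lexicographic order, and let
$$T_\ell=\{\langle x,y\rangle\in L_\ell\times L_\ell:x\leq y\}.$$

\begin{lemma}\label{lem:labels}
For each standard $\ell\geq1$, the map sending a chart to its label is definable in $N(T_\ell)$ without parameters.
\end{lemma}
\begin{proof}
Each $d\in D$ gives a simple chart $\langle s(d,k):k<\omega\rangle$ with value $\varphi(d)$, so it suffices to define $\val$.

\begin{claim}
Let $s,s'$ be simple charts with values $t,t'$, and let $r\in\{1,3\}$. Then $t\equiv_rt'$ if and only if $N$ contains a sequence of bijections $b_k:s(k)\to s'(k)$, indexed by the $k\equiv r\pmod4$.
\end{claim}
\begin{claimproof}
For large $k$ we have $s(k)=H(t,k)$ and $s'(k)=H(t',k)$. If $t\equiv_rt'$, then the maps $h(t,k,i)\mapsto h(t',k,i)$ form a sequence with support $(\{t,t'\},0)$, and we alter finitely many terms. Suppose that $t\not\equiv_rt'$ and that such a sequence has support $(K,m)$. For large $k\equiv r\pmod 4$ and nontrivial $\gamma$, the permutation $g[t,k,\gamma]$ moves some member of $H(t,k)$ and fixes every member of $H(t',k)$. So it does not fix $b_k$, a contradiction.
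\end{claimproof}

Say that a simple chart with value $\langle x,y\rangle$ \textit{names} $x$. For $t=\langle x,y\rangle$ and $t'=\langle x',y'\rangle$ in $T_\ell$,
$$x\leq x'\ \leftrightarrow\ \forall u\in T_\ell\,\big(u\equiv_1t'\to\exists v\in T_\ell\,(v\equiv_3u\land v\equiv_1t)\big).$$
By the claim, $N$ can therefore compare the points named by two simple charts. Any chart names a family of points, and any one-to-one family $\langle x_d:d\in D\rangle$ is named by a chart with label $d\mapsto\langle x_d,x_d\rangle$. So $N$ can also quantify over subsets of $L_\ell$ and over increasing ordinal-indexed sequences in $L_\ell$.

This is enough to recover the entries of a named point. Write $x\approx_jx'$ if $x$ and $x'$ agree in their first $j$ entries. Then $\approx_\ell$ is equality. For $j\geq1$, we have $x\approx_{j-1}x'$ if and only if some subset of $L_\ell$ meets every $\approx_j$-class that meets the closed interval between $x$ and $x'$. So each $\approx_j$ is expressible. The $j$th entry of $x$ is the length of an increasing sequence that picks exactly one point from each $\approx_j$-class below that of $x$ within the $\approx_{j-1}$-class of $x$. Hence ``$s$ names $x$'' is definable. Finally, if $\val(s)=\langle x,y\rangle$, then $y$ is the greatest point named by a simple chart $s'$ with $\val(s')\equiv_3\val(s)$.
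\end{proof}

\subsection{Coding the orbits}
For the rest of this section, $N=N(T_\ell)$ with $\ell$ standard. Let $D\subseteq T_\ell$ be a set, $K\subseteq D$ finite, and $m<\omega$. A \textit{frame of shape} $\langle D,K,m\rangle$ is an object $f\in N$ consisting of this triple together with
\begin{itemize}
\item a chart $s$ whose label is the identity on $D$;
\item bijections $b_{t,t',k}:s(t,k)\to s(t',k)$, for $t,t'\in K$ with $t\equiv_kt'$, such that $b_{t',t'',k}\circ b_{t,t',k}=b_{t,t'',k}$;
\item bijections $e_{t,k}:k+3\to s(t,k)$, for frozen $(t,k)$, such that $b_{t,t',k}\circ e_{t,k}=e_{t',k}$.
\end{itemize}
By Lemmas \ref{lem:charts} and \ref{lem:labels}, the class of frames is definable in $N$. The \textit{standard} frame has $s=H_{\mathrm{id}_D}$, $b_{t,t',k}(h(t,k,i))=h(t',k,i)$, and $e_{t,k}(i)=h(t,k,i)$. The finitary permutations that fix it induce on $\A_D$ exactly the same maps as $G(K,m)$ does.

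A frame $f'$ \textit{refines} $f$ if they have the same chart, $K\subseteq K'$, $m\leq m'$, and $b'$ and $e'$ extend $b$ and $e$. A frame $f$ \textit{supports} $x$ if $\ker(x)\subseteq\ker(f)$ and every finitary permutation that fixes $f$ fixes $x$.

\begin{lemma}\label{lem:frames}
Any two frames of the same shape differ by a finitary permutation. If $f$ is a frame, $x\in N$ and $\ker(x)\subseteq\ker(f)$, then some refinement of $f$ supports $x$.
\end{lemma}
\begin{proof}
Let $f$ have shape $\langle D,K,m\rangle$. After applying a finitary permutation, we may assume that its chart is $H_{\mathrm{id}_D}$. Let $(K',m')$ be a support of $f$ with $K'\supseteq K$ and $m'\geq m$. For $k\geq m'$, each $b_{t,t',k}$ is fixed by every $g[t,k,\gamma]$. So the permutation of indices that it induces is central in $\Sym(k+3)$, and $b_{t,t',k}$ is standard. For $m\leq k<m'$ and $t\in K$, choose enumerations $e_{t,k}$ compatible with $b$, by enumerating one $H(t,k)$ in each $\equiv_k$-class of $K$ and transporting. Define $g\in G$ by $h(t,k,g_{t,k}(i))=e_{t,k}(i)$ for $t\in K$ and $k<m'$, with all other components trivial. Then $g$ carries the standard frame to $f$.

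For the second assertion we may now assume that $f$ is standard. By Lemma \ref{lem:basic}(2), $x$ has a support $(K',m')$ with $K\subseteq K'\subseteq D$ and $m\leq m'$. The standard frame of shape $\langle D,K',m'\rangle$ is as required.
\end{proof}

\begin{lemma}\label{lem:codes}
In $N$ there is a map $c$ into the pure sets, first-order definable without parameters, such that $c(x)=c(x')$ if and only if $x'\in[x]_\emptyset$.
\end{lemma}
\begin{proof}
We use a recursion in the manner of Scott sentences. Suppose that $f$ has shape $\lambda$ and supports $x$. If $x$ is an urelement, let
$$\code(f,x)=\langle0,\lambda,\{\langle t,k,i\rangle:x\in e_{t,k}(i)\}\rangle.$$
If $x$ is a set, let
$$\code(f,x)=\langle1,\lambda,\{\code(f',y):y\in x,\ f'\text{ refines }f\text{ and supports }y\}\rangle.$$
The frames with a given chart form a set, so this is a legitimate $\in$-recursion in $N$. Its values are pure. Hence $\code(\pi f,\pi x)=\code(f,x)$ for every finitary $\pi$.

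\begin{claim}
If $f$ supports $x$ and $x'$, and $\code(f,x)=\code(f,x')$, then $x=x'$.
\end{claim}
\begin{claimproof}
We use induction on the maximum of the ranks, for all frames at once. For urelements we may assume that $f$ is standard. An urelement supported by $f$ has all three of its coordinates frozen, so its code determines it.

Let $x,x'$ be sets and $y\in x$. Take a refinement $f'$ of $f$ that supports $y$. There are $y'\in x'$ and a refinement $f''$ of $f$ with $\code(f'',y')=\code(f',y)$. Then $f'$ and $f''$ have the same shape, so $\pi f''=f'$ for some finitary $\pi$. As $f$ is obtained from $f'$ and $f''$ by the same restriction, $\pi$ fixes $f$, and hence $x'$. Now $\code(f',\pi y')=\code(f',y)$, so by induction $y=\pi y'\in x'$. The other inclusion is symmetric.
\end{claimproof}

Every $x$ is supported by some frame. Let $c(x)$ be the set of codes $\code(f,x)$ of least rank, as $f$ ranges over these frames. Clearly $c(\pi x)=c(x)$ for finitary $\pi$. If $c(x)=c(x')$, then $\code(f,x)=\code(f',x')$ for some $f$ and $f'$, which have the same shape. Take a finitary $\pi$ with $\pi f=f'$. Then $\pi x=x'$ by the claim.
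\end{proof}

It remains to pass from orbits over $\emptyset$ to orbits over an arbitrary set $S$ of urelements. Call $y$ \textit{adequate} for $S$ and $p$ if $\ker(y)=S$ and every finitary permutation that fixes $y$ agrees on $S$ with a finitary permutation that fixes $p$.

\begin{lemma}\label{lem:adequate}
In $N$, for all $S$ and $p$ there is an adequate $y$.
\end{lemma}
\begin{proof}
Let $(K,m)$ be a support of both $S$ and $p$, and take $D\supseteq K$ with $S\subseteq\A_D$. For $t\in D$, define
$$S(t,k,i)=\begin{cases}
S\cap\bigcup\{h(t',k,i):t'\in K,\ t'\equiv_kt\}&\text{if }t\in K,\\
S\cap h(t,k,i)&\text{otherwise}.
\end{cases}$$
Let $y$ be the function on $D\times\omega$ whose value at $(t,k)$ is the sequence $\langle S(t,k,i):i<k+3\rangle$ if $(t,k)$ is frozen, and the set $\{S(t,k,i):i<k+3\}$ otherwise. Then $y$ has support $(K,m)$ and kernel $S$.

Suppose that $\sigma$ is finitary and fixes $y$. For each $(t,k)\in D\times\omega$, $\sigma$ permutes the nonempty sets among the $S(t,k,i)$, which are pairwise disjoint. Let $g_{t,k}$ be the induced permutation of indices, fixing the indices of empty sets. Let $g_{t,k}$ be trivial for $t\notin D$. Only finitely many components are nontrivial, because each urelement lies in finitely many $S(t,k,i)$. By the definition of $y$, we have $g\in G(K,m)$, so $g$ fixes $p$.

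Let $a\in S\cap B(t,n)$. For even $k$ we have $S(t,k,i)=S\cap h(t,k,i)$. So $\sigma a$ has the same values as $ga$ at $(t,2n)$ and $(t,2n+2)$, and in particular lies in $B(t,n)$. It then has the same value at $(t,2n+1)$ as well. Thus $\sigma a=ga$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Let $N=N(T_\ell)$ for any standard $\ell\geq1$. By Lemma \ref{lem:basic}, it remains to verify Theorem \ref{thm:main}(3) with $z=\emptyset$. In $N$, let $\alpha$ be least such that $V_\alpha(S)$ contains an object adequate for $S$ and $p$. Let $\tau(S,p)$ be the function $y\mapsto c(\langle y,p\rangle)$ on $V_\alpha(S)$. It lies in $V(S)$, so $\tau(S,\pi p)=\pi\tau(S,p)=\tau(S,p)$ whenever $\pi$ is finitary and fixes $S$ pointwise.

Conversely, suppose that $\tau(S,p)=\tau(S,q)$, and let $y$ in the common domain be adequate for $S$ and $p$. By Lemma \ref{lem:codes}, some finitary $\sigma$ fixes $y$, hence $S$, and sends $p$ to $q$. Let $g$ be finitary, fix $p$, and agree with $\sigma$ on $S$. Then $\sigma g^{-1}$ fixes $S$ pointwise and sends $p$ to $q$.
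\end{proof}

Reality is not small in this model. Each $\A_D$ maps onto $D$, so every nonzero ordinal is a surjective image of a set of urelements. Thus the conflict between Basic Law V and Plenitude in \cite[Theorem 5]{Yao} disappears if size is measured by surjections.

\section{The Limits of the Characterization}
\subsection{First-order conditions}
Theorem \ref{thm:main}(2) asserts that some formula defines a type map, so it is not presented as a first-order condition. No first-order condition can take its place.

\begin{theorem}\label{thm:nonaxiom}
Assume that ZF is consistent. Let $\Sigma$ be the set of first-order sentences true in all models of $\ZFUR$ + RP that have a uniform extension map definable without parameters. There is a model of $\Sigma$ in which Hume's Principle fails for sets. Consequently, over $\ZFUR$ + RP, no first-order theory is equivalent to Basic Law V, to its uniform version, or to Hume's Principle for sets, with or without parameters.
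\end{theorem}

The model will be $N(T_\ell)$ for a nonstandard $\ell$. We need a back-and-forth argument for lexicographic powers, of the kind familiar from the infinitary logic of well-orderings \cite{Chang}. Work in ZFC. An interval of $\Ord^r$ is \textit{long} if it is nonempty and no subset is cofinal in it. An \textit{$r$-matching} is a pair of partitions $\langle I_\nu:\nu<\theta\rangle$ and $\langle I'_\nu:\nu<\theta\rangle$ of $\Ord^r$ into intervals, listed in increasing order, such that for each $\nu$ the intervals $I_\nu$ and $I'_\nu$ are both singletons or both long. Here $\theta$ is an ordinal, and the matching is coded by the sequences of least elements. If $r\leq\ell$, it induces an order-preserving partial map $F$ on $L_\ell$, given by $F(u^\frown v)=u'^\frown v$ whenever $I_\nu=\{u\}$ and $I'_\nu=\{u'\}$.

For an ordinal $\delta>0$, the \textit{$\delta$-cells} of $\Ord^r$ are the singletons $\{u\}$ with all entries of $u$ below $\delta$, and the long intervals
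$$\{w\}\times[\delta,\Ord)\times\Ord^{r-j-1},$$
where $j<r$ and $w$ is a sequence of $j$ ordinals below $\delta$. They form a set-indexed partition of $\Ord^r$.

\begin{lemma}\label{lem:forth}
Let $r<\ell$, let $F$ be induced by an $r$-matching, and let $Y\subseteq L_\ell$ be a set. Then some $(r+1)$-matching induces a map that is defined on $Y$ and agrees with $F$ on $Y\cap\dom F$.
\end{lemma}
\begin{proof}
Take $\delta$ above all entries of members of $Y$ and of least elements of the $I_\nu$. On the left we use the $\delta$-cells of $\Ord^{r+1}$. Each $I_\nu\times\Ord$ is a union of cells, and we must divide $I'_\nu\times\Ord$ correspondingly. If $I_\nu=\{u\}$ and $I'_\nu=\{u'\}$, copy the division by replacing $u$ with $u'$.

Suppose that $I_\nu$ is long. Then $I_\nu\times\Ord$ has a last cell, and this cell is long, since otherwise the least elements of its cells would form a cofinal set. List the cells as $\langle J_\eta:\eta\leq\zeta\rangle$. For $\eta<\zeta$, let $u^\frown\xi$ be the least element of $I'_\nu\times\Ord$ not in an earlier $J'_{\eta'}$. Let $J'_\eta=\{u^\frown\xi\}$ if $J_\eta$ is a singleton, and $J'_\eta=\{u\}\times[\xi,\Ord)$ if it is long. The $u$ that occur form a set, which is not cofinal in $I'_\nu$. So the recursion does not run out, and what remains is a long final segment, which we take as $J'_\zeta$.

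The resulting map is defined on $Y$ by the choice of $\delta$, and it agrees with $F$ on $Y\cap\dom F$ by the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonaxiom}]
For every standard $\ell\geq1$, ZFC proves that each sentence of $\Sigma$ holds in $N(T_\ell)$. The definition of $N(T_\ell)$ is uniform in $\ell$. By compactness, there is a countable $M\models$ ZFC with a nonstandard natural number $\ell$ such that $N=N(T_\ell)^M$ satisfies $\Sigma$.

For a set $X\subseteq L_\ell$ in $M$, let $\A[X]=\A_{T_\ell\cap(X\times X)}$ and $N[X]=N\cap V(\A[X])$. An order isomorphism $f:X\to X'$ in $M$ acts on pairs and preserves each $\equiv_k$ in both directions. So it induces a bijection $\A[X]\to\A[X']$. By Lemma \ref{lem:basic}(2), this extends to an isomorphism $\hat f:N[X]\to N[X']$. If $f\subseteq f'$, then $\hat f\subseteq\hat f'$.

Suppose that $\#$ is definable from $z$ and fulfills Hume's Principle for sets. Take $X$ with $z\in N[X]$, and take $\delta>0$ above all entries of members of $X$. Form a $2$-matching by using the $\delta$-cells of $\Ord^2$ on both sides, except that the last cell $[\delta,\Ord)\times\Ord$ is divided in three:
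\begin{itemize}
\item on the left, into $\{\delta\}\times\Ord$, $\{\langle\delta+1,0\rangle\}$, and the rest;
\item on the right, into $\{\delta,\delta+1\}\times\Ord$, $\{\langle\delta+2,0\rangle\}$, and the rest.
\end{itemize}
The induced map is the identity on $X$ and sends $x=\langle\delta+1,0,\dots,0\rangle$ to $x'=\langle\delta+2,0,\dots,0\rangle$. Let $f_0$ be its restriction to $X\cup\{x\}$.

Outside $M$, enumerate the subsets of $L_\ell$ that lie in $M$. Apply Lemma \ref{lem:forth} alternately to matchings and to their inverses, each time including the current domain or range in $Y$. This gives $f_0\subseteq f_1\subseteq\cdots$ in $M$ such that each of these subsets is eventually included in both $\dom f_n$ and $\ran f_n$. The process never stops, because $r$ remains standard and hence below $\ell$. Then $\rho=\bigcup_n\hat f_n$ is an automorphism of $N$. It fixes $N[X]$ pointwise and sends $B=B_{\langle x,x\rangle}$ to $B'=B_{\langle x',x'\rangle}$.

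Since $\rho$ permutes the definable classes, it preserves second-order formulas. By Lemma \ref{lem:kernel}, $\#B\in V(\ker(z))$, so $\#B'=\rho(\#B)=\#B$. This contradicts Lemma \ref{lem:basic}(3).

For the last assertion, a theory equivalent to one of the listed principles would be included in $\Sigma$. So it would hold in $N$, where all of them fail.
\end{proof}

\subsection{Hume's Principle}
One might hope that cardinal numbers could do the work of isomorphism types in Theorem \ref{thm:main}. They cannot.

\begin{theorem}\label{thm:hume}
Assume that ZF is consistent. There is a model of $\ZFUR$ in which every permutation is finitary and Hume's Principle holds for sets by a first-order definition without parameters, but Basic Law V fails.
\end{theorem}
\begin{proof}
By Dirichlet's theorem, fix a definable sequence of odd primes $q_0<p_0<q_1<p_1<\cdots$ with $q_n\mid p_n-1$. Let the urelements be the disjoint union of copies $P_n$ of the fields $\mathbb F_{p_n}$, in a universe satisfying AC. Let $C_n\leq\mathbb F_{p_n}^\times$ have order $q_n$. Let $G_n$ be the group of maps $u\mapsto cu+d$ on $P_n$ with $c\in C_n$, and let $G_{\geq m}=\bigoplus_{n\geq m}G_n$. Let $W$ be the permutation model of objects that are hereditarily fixed by some $G_{\geq m}$. Partition $\omega$ into infinitely many infinite columns. Let $\I$ consist of the sets of urelements in $W$ that meet $P_n$ only for $n$ in finitely many columns. Our model is $N=W^\I$, in which $\A$ is a proper class.

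A permutation $\sigma\in N$ commutes with some $G_{\geq m}$. For $a\in P_n$ with $n\geq m$, the stabilizer of $a$ in $G_{\geq m}$ fixes only $a$ and the members of $\bigcup_{j<m}P_j$. So $\sigma a$ is one of these, and $\sigma$ is finitary.

Suppose that an extension map is definable from $z$, and let $A=\ker(z)$. Take a column $J$ such that $P_n\cap A=\emptyset$ for all $n\in J$. Let $\rho$ act as $u\mapsto-u$ on $P_n$ for $n\in J$, and as the identity elsewhere. It normalizes each $G_n$, so it is an automorphism of $N$. Let
$$x=\big\langle\{\langle u,v\rangle\in P_n\times P_n:v-u\in C_n\}:n\in J\big\rangle\in N.$$
Since $-1\notin C_n$, $\rho$ changes every term of $x$, so $\rho x\notin[x]_A$. But $\rho$ fixes $z$, and it fixes $\epsilon[x]_A\in V(A)$. So it fixes $[x]_A$, a contradiction.

We turn to Hume's Principle. Let $x\in N$ be a set fixed by $G_{\geq m}$. The orbits of $G_{\geq m}$ on $x$ are finite, and any enumeration of them lies in $N$. Let $\mu_m(x)$ be the pure function that sends $k<\omega$ to the cardinal number of orbits of size $k$.

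\begin{claim}
$x\sim x'$ in $N$ if and only if $\mu_m(x)=\mu_m(x')$ for all large $m$.
\end{claim}
\begin{claimproof}
A bijection in $N$ is $G_{\geq m}$-equivariant for all large $m$. For the converse, note that the stabilizer of a point contains some $G_{\geq m'}$. The $G_n$ have pairwise coprime orders, so this stabilizer is a direct sum of subgroups of the $G_n$, whose orders are determined by the size of the orbit. Subgroups of $G_n$ of equal order are conjugate, by Sylow's theorems. So orbits of equal size are isomorphic as $G_{\geq m}$-sets. If $\mu_m(x)=\mu_m(x')$, then AC in the ambient universe gives an equivariant bijection from $x$ to $x'$, and this lies in $N$.
\end{claimproof}

It remains to define the tail of $\langle\mu_m(x)\rangle_m$ in $N$. A \textit{presentation} is a sequence $\langle\Gamma_n:n\in J\rangle\in N$, with $J\subseteq\omega$, satisfying the following. Each $\Gamma_n$ is a group of $p_nq_n$ permutations of a set $Q_n$ of $p_n$ urelements. The $Q_n$ are pairwise disjoint, and no function in $N$ selects a nonempty proper subset of $Q_n$ for infinitely many $n$. If $J$ lies in finitely many columns, then $\langle G_n:n\in J\rangle$ is a presentation.

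In any presentation, all but finitely many $Q_n$ are unions of sets $P_j$. By the condition on selections, all but finitely many are single sets $P_j$, and then $Q_n=P_n$ by size. For large $n$, the translation group of $P_n$ normalizes $\Gamma_n$, and so normalizes its unique Sylow $p_n$-subgroup. As $p_n^2\nmid p_n!$, these two groups of order $p_n$ coincide. Hence $\Gamma_n$ lies in the normalizer of the translations, which is the affine group. Its only subgroup of order $p_nq_n$ is $G_n$. Thus $\Gamma_n=G_n$ for all but finitely many $n\in J$.

Given $x$, take any presentation whose sets $Q_n$ cover all but finitely many members of $\ker(x)$. For large $m$, the group generated by the $\Gamma_n$ with $n\geq m$ has the same orbits on $x$ as $G_{\geq m}$, so it yields $\mu_m(x)$. Let $\#x$ be the set of pure sequences of least rank that eventually agree with $\langle\mu_m(x)\rangle_m$. This does not depend on the presentation, and by the claim it fulfills Hume's Principle.
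\end{proof}

\end{document}
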